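\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Coh}{\mathcal{C}oh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
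\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oM}{\overline{M}}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli spaces of twisted sheaves on a proper algebraic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a proper algebraic space over $\C$ and let $\alpha$ be a class in the \'etale cohomology group $H^2(X,\Gm)$. Yoshioka \cite[Thm. 3.1]{Y} constructed projective moduli spaces of semi-stable $\alpha$-twisted sheaves under two assumptions: $X$ has an ample line bundle $\cO_X(1)$, and there is an $\alpha$-twisted vector bundle $G$, so that $\alpha \in \Br(X)$. Both are used in the definition of the stability, which is measured by $\chi(G^{\vee} \otimes E(m))$. They are used again to place the semi-stable sheaves in a single quot-scheme. On a singular space both assumptions can fail, already for normal surfaces. An example of Mumford shows that $H^2(X,\Gm)$ need not be torsion \cite{Gr2}, and a proper normal surface may have no non-trivial line bundle \cite{Sc}.

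In this paper, we replace both assumptions by numerical ones. For $X$, we only ask for a divisor class on a smooth cover which descends to $X$ numerically and satisfies the Nakai--Moishezon inequalities. We then call $X$ \emph{numerically projective}. For $\alpha$, we only ask that its image $\delta(\alpha) \in H^3(X,\Z)$ is torsion. Under these conditions we define the Hilbert polynomial of a twisted sheaf. We prove that the semi-stable sheaves have a proper moduli space, and that this space is again numerically projective (Theorem \ref{thm:main}). It is projective if it has rational singularities. For a normal surface both conditions are automatic, so we get proper moduli spaces for every proper normal surface and every $\alpha$.

We also show that the result is sharp. An Euler characteristic of twisted sheaves which depends only on numerical classes exists if and only if $\delta(\alpha)$ is torsion (Proposition \ref{prop:criterion}). In section \ref{sect:proj}, we prove that if $X$ is normal and all the moduli spaces are projective, then $X$ is projective and $\alpha \in \Br(X)$ (Theorem \ref{thm:converse}). Thus, for normal $X$, projectivity of the moduli spaces characterizes the situation of \cite{Y}.

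The construction rests on reduction modulo $p$. Over $\Fp$, numerically trivial line bundles are torsion. This fact was used by Artin \cite{Ar} for contractions of surfaces, and systematically by Keel \cite{Ke}. We deduce from it that the reduction of $(X,\alpha)$ satisfies both assumptions of \cite{Y}. By Langton's method \cite{Lt}, every semi-stable sheaf specializes to a semi-stable sheaf on this reduction. Hence the boundedness in characteristic $p$, which is due to Langer \cite{La}, implies the boundedness in characteristic $0$. The moduli space is then obtained from the existence theorem of Alper, Halpern-Leistner and Heinloth \cite{AHH}.

For a Brauer class on a projective variety, the moduli spaces can also be obtained from Simpson's work \cite{Si}. Lieblich \cite{Li} developed their theory on gerbes, and Nironi \cite{Ni} treated projective Deligne--Mumford stacks with a generating sheaf. For K\"ahler polarizations on projective manifolds, see \cite{GT}, and for Bridgeland stability with a Brauer class, see \cite{PB}. In these works, the underlying space is projective and the twisting class is torsion. We know of no earlier construction in the generality of Theorem \ref{thm:main}, even for trivial $\alpha$. We work over $\C$, and we do not treat analytic classes which do not come from \'etale cohomology.

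\section{Twisted sheaves and numerical bundles}

Notation: We fix a $\Gm$-gerbe representing $\alpha$. An $\alpha^i$-twisted sheaf is a sheaf of weight $i$ on it. Pull-backs of $\alpha$ are also denoted by $\alpha$. Sheaves are coherent unless otherwise stated, and vector bundles have constant positive rank. $K(X,\alpha)$ and $K^0(X,\alpha)$ are the Grothendieck groups of twisted sheaves and of twisted vector bundles, tensored with $\Q$. We write $\PP(E)=\mathrm{Proj}(\mathrm{Sym}\, E)$. The class $\delta(\alpha) \in H^3(X,\Z)$ is defined by the exponential sequence.

\vspace{1pc}

We use the following standard facts.
\begin{enumerate}
\item[(F1)]
For a smooth variety, $H^2(\;\cdot\;,\Gm)$ injects into the Brauer group of the function field, and hence is torsion \cite{Gr2}. A torsion class on a projective scheme admits a twisted vector bundle (Gabber, see \cite{dJ}).
\item[(F2)]
On a noetherian scheme $Z$, there are a twisted sheaf $F_0$ and a blow-up with nowhere dense center on which the pull-back of $F_0$ has a vector bundle quotient. Indeed, twisted vector bundles exist at the generic points. We extend one to $Z$ and flatten it by using its Fitting ideal.
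\item[(F3)]
Let $X$ be proper and flat over a finitely generated ring or a field. The stack $\Coh$ of flat families of $\alpha$-twisted sheaves is algebraic and locally of finite type with affine diagonal, and Grothendieck's existence theorem holds for twisted sheaves. See \cite[sect. 4, 5.2]{HP}, and \cite[sect. 2.3]{Li} for torsion classes. The existence theorem reduces to the case of Azumaya algebras by the usual d\'evissage, using Chow's lemma and (F2).
\end{enumerate}

\subsection{Numerical bundles}

We fix a surjective morphism $\nu:Y \to X$ from a smooth projective scheme, not necessarily connected. For a twisted line bundle $L$ on $Y$, the line bundle
\[
\partial L:=p_1^*L \otimes p_2^*L^{-1}
\]
on the projective scheme $Y \times_X Y$ is untwisted.

\begin{defn}
\begin{enumerate}
\item
A \emph{numerical $\alpha$-twisted line bundle} is a formal root $L^{1/N}$, where $L$ is an $\alpha^N$-twisted line bundle on $Y$ and $\partial L$ is numerically trivial.
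\item
A \emph{numerical $\alpha$-twisted vector bundle} is a formal product $G=V \otimes L^{1/N}$. Here $\alpha=\beta\gamma$, $V$ is a $\beta$-twisted vector bundle on $X$, and $L^{1/N}$ is a numerical $\gamma$-twisted line bundle.
\item
A \emph{numerical polarization} is an untwisted numerical line bundle $h \in \Pic(Y)_{\Q}$ such that $(h^{\dim Z} \cdot Z)>0$ for every subvariety $Z \subset Y$ on which $\nu$ is generically finite. $X$ is \emph{numerically projective}, if it has a numerical polarization for some $\nu$.
\end{enumerate}
\end{defn}

Curves contracted by $\nu$ have $h$-degree $0$, so $h$ is nef.

Let $L$ be a $\gamma^N$-twisted line bundle on a projective scheme which has a $\gamma$-twisted vector bundle $W$. We regard $L^{1/N}$ as the class
\begin{equation}\label{eq:root}
L^{1/N}:=[W] \cdot [W^{\otimes N} \otimes L^{-1}]^{-1/N} \in K^0(\;\cdot\;,\gamma),
\end{equation}
where the root of positive rank is given by the binomial series. For any $\gamma$-twisted vector bundle $W'$, the class $L^{1/N} \otimes W'^{\vee}$ is the $N$-th root of $[L \otimes (W'^{\vee})^{\otimes N}]$. Hence \eqref{eq:root} does not depend on $W$ and commutes with pull-backs. By (F1), a numerical twisted vector bundle defines a class $G \in K^0(Y,\alpha)$ of rank $\rk V$.

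\begin{lem}\label{lem:bundle}
Let $Z$ be a projective scheme over an algebraically closed field. Every $x \in K^0(Z,\alpha)$ of constant positive rank has a positive multiple which is the class of a twisted vector bundle.
\end{lem}

\begin{proof}
First let $Z=\PP^n$ with $\alpha$ trivial. Classes are then determined by their Hilbert polynomials. As in \cite{ES}, we push line bundles forward along the finite flat map $(\PP^1)^n \to \PP^n$. This gives vector bundles with the Hilbert polynomials $\prod_i(m+z_i)$ for all $z \in \Z^n$. An affine function on the space of monic polynomials of degree $n$ gives a function of $z$ which is affine in each $z_i$. If it is bounded below on $\Z^n$, then it is constant. So the convex hull of our polynomials consists of all monic polynomials, and the claim follows.

In general, we embed $Z$ in $\PP^n$. We may assume that $x=[V_1]-[V_2]$ for twisted vector bundles $V_i$. We take a rational $\epsilon>0$ with $(1-\epsilon)\rk V_1>\rk V_2$, and an $m$ such that $V_2^{\vee} \otimes V_1(m)$ is globally generated. Then
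\[
x=\bigl((1-\epsilon)[V_1(m)]-[V_2]\bigr)+[V_1] \cdot \bigl(1-(1-\epsilon)[\cO(m)]\bigr).
\]
For a sufficiently divisible $a$, a general map $V_2^{\oplus a} \to V_1(m)^{\oplus (1-\epsilon)a}$ is injective on every fiber. Its cokernel represents a multiple of the first term. The case of $\PP^n$ applies to the second term.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{lem}\label{lem:descent}
Let $\nu:Y \to X$ be a surjection from a projective scheme to a proper algebraic space over $\Fp$, and let $\gamma \in H^2(X,\Gm)$. Let $L$ be a $\gamma$-twisted line bundle on $Y$ such that $\partial L$ is numerically trivial. Then for some $e>0$, $L^e$ is the pull-back of a $\gamma^e$-twisted line bundle on $X$.
\end{lem}

\begin{proof}
Numerically trivial line bundles on $Y \times_X Y$ are the points of a group scheme of finite type over $\Fp$, so they are torsion. Replacing $L$ by a power, we can choose a trivialization of $\partial L$. It satisfies the cocycle condition up to a unit on $Y \times_X Y \times_X Y$. This unit has finite order, since the ring of global functions is finite over $\Fp$. Hence a power of $L$ has a descent datum.

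Vector bundles on perfect schemes satisfy effective descent along the perfections of proper surjections \cite[Thm. 4.1]{BS}. We apply this on \'etale charts of $X$ on which $\gamma$ is trivial. We get a twisted line bundle on the perfection of $X$. It is defined at a finite stage of the Frobenius tower, and so is the isomorphism over $Y$. Since the Frobenius pull-back raises gerbes and line bundles to the $p$-th power, we get the claim.
\end{proof}

Let $h$ be a numerical polarization and $G=V \otimes L^{1/N}$ a numerical $\alpha$-twisted vector bundle. We choose a finitely generated subring $A \subset \C$ over which all these data are defined. We assume that $X_A$ is proper and flat, $Y_A$ is smooth and projective, and $\nu$ is surjective. We are free to enlarge $A$.

\begin{prop}\label{prop:modp}
We can choose $A$ such that the following holds for every point $s:\Spec \Fp \to \Spec A$. There are an ample line bundle $H$ and an $\alpha$-twisted vector bundle $\overline{G}$ on $X_s$ such that
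\[
\nu^*H=e\,h \in \Pic(Y_s)_{\Q},\qquad \nu^*[\overline{G}]=e'\,G \in K^0(Y_s,\alpha)
\]
for some positive integers $e,e'$.
\end{prop}

\begin{proof}
We may assume that $Y_A \times_{X_A} Y_A$ is covered by a smooth projective $A$-scheme. Then $\partial h$ and $\partial L$ are numerically trivial on all fibers. By Lemma \ref{lem:descent}, a multiple of $h$ descends to a line bundle $H$ on $X_s$, and a power of $L$ descends too.

If $T \to Y$ is a smooth projective variety which is generically finite over its image in $X$, then $h$ is nef and big on $T$. So $h \equiv \mathfrak{a}+\mathfrak{e}$ on $T$, with $\mathfrak{a}$ an ample and $\mathfrak{e}$ an effective $\Q$-divisor. By noetherian induction, the images of finitely many such $T \setminus \Supp \mathfrak{e}$ cover $X$. We may assume that all this holds over $A$. Then every subvariety $Z$ of $X_s$ is the generically finite image of a subvariety of some $T_s$ which is not contained in $\mathfrak{e}$. Hence $H_{|Z}$ is big. In particular $H$ is nef, and so $(H^{\dim Z} \cdot Z)>0$. By the Nakai--Moishezon criterion for algebraic spaces \cite[Thm. 3.11]{Ko}, $H$ is ample.

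Since a power of $L$ descends, $\gamma$ is torsion on the projective scheme $X_s$. By (F1) and \eqref{eq:root}, $G$ is the pull-back of a class in $K^0(X_s,\alpha)$. Lemma \ref{lem:bundle} gives $\overline{G}$.
\end{proof}

By spreading out subvarieties and reducing them, we see that $h$ is a numerical polarization on every geometric fiber of $X_A$.

\subsection{Hilbert polynomials}

Let $k$ be a field over $A$. The map $\nu_*:K(Y_k,\alpha) \to K(X_k,\alpha)$ is surjective. Indeed, a subvariety $Z \subset X_k$ is the generically finite image of a subvariety of $Y_k$. Twisted sheaves on the generic point of $Z$ form a semi-simple category with one simple object. So the assertion follows by induction on the dimension of the support.

\begin{defn}
For a twisted sheaf $E$ on $X_k$, we write $[E]=\nu_*\xi$ and set
\begin{equation}\label{eq:hilb}
P_E(m):=\frac{1}{\rk G}\int_{Y_k}\ch(\xi \otimes G^{\vee})\,e^{mh}\td_{Y_k}
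=\sum_i a_i(E)m^i.
\end{equation}
\end{defn}

\begin{prop}\label{prop:hilb}
$P_E$ does not depend on $\xi$, and is locally constant in flat families. If $E \ne 0$, then $P_E$ has degree $\dim E$ and a positive leading coefficient. For a fixed $k$, the numbers $a_i(E)$ have bounded denominators.
\end{prop}

\begin{proof}
Assume first that $k$ lies over a point $s$ as in Proposition \ref{prop:modp}. By the Riemann--Roch theorem and the projection formula,
\begin{equation}\label{eq:modp}
P_E(em)=\chi(\overline{G}^{\vee} \otimes E \otimes H^m)/\rk \overline{G}.
\end{equation}
So $P_E$ is well-defined and has the stated degree, sign and denominators.

In general, a relation $[E]=\nu_*\xi$ involves finitely many sheaves, higher direct images and exact sequences. They are defined, flat and compatible with base change over a finitely generated $A$-subalgebra of $k$. We restrict them to a general closed point. This changes neither \eqref{eq:hilb} nor $\dim E$. Hence $P_E$ is well-defined and has the stated degree and sign.

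Over a discrete valuation ring, the specialization map of Grothendieck groups commutes with $\nu_*$. It preserves the integral in \eqref{eq:hilb}, since $Y_A$ is smooth. This proves the local constancy. Finally, we fix a closed point in the closure of the image of $\Spec k \to \Spec A$. Every $E$ is defined over a finitely generated field, and specializes along a discrete valuation ring to a sheaf over this point. So \eqref{eq:modp} bounds the denominators.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $X$ be numerically projective. The following are equivalent.
\begin{enumerate}
\item
There is a numerical $\alpha$-twisted vector bundle.
\item
$\delta(\alpha) \in H^3(X,\Z)$ is torsion.
\item
There is a linear map $\chi:K(X,\alpha) \to \Q$ such that $\chi(\C_x)=1$ for all $x \in X$ and $\chi(\nu_*\xi)=0$ for all numerically trivial $\xi \in K(Y,\alpha)$.
\end{enumerate}
\end{prop}

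\begin{proof}
By (F1), there is an $\alpha^N$-twisted line bundle $L_0$ on $Y$ for every sufficiently divisible $N$.

$(1) \Rightarrow (2)$:
We fix a prime $l$. We may assume that $l$ is invertible in $A$ and that the higher direct images of $\mu_l$, and hence of all $\mu_{l^n}$, are locally constant on $\Spec A$. By Proposition \ref{prop:modp}, $\alpha$ is torsion on $X_s$. By proper base change, its Kummer class in $H^3(X,\Z_l(1))$ is torsion. This class is the image of $\delta(\alpha)$.

$(2) \Rightarrow (1)$:
We may assume that $N\delta(\alpha)=0$. Then there is a topological $\alpha^N$-twisted line bundle $\Theta$ on $X$. We set $b:=c_1(L_0 \otimes \nu^*\Theta^{-1}) \in H^2(Y,\Q)$. Let $Y_1$ be a smooth projective scheme which maps onto $Y \times_X Y$. Then $\partial:H^2(Y,\Q) \to H^2(Y_1,\Q)$ is a morphism of polarizable Hodge structures, and $\partial b=c_1(\partial L_0)$ is a Hodge class. By semi-simplicity and the Lefschetz $(1,1)$-theorem, $\partial b=\partial c_1(D)$ for a $\Q$-divisor $D$. Hence $L_0(-D)^{1/N}$ is a numerical twisted line bundle.

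$(1) \Rightarrow (3)$: We take $\chi(E)=P_E(0)$.

$(3) \Rightarrow (1)$:
Let $\xi$ be a class supported in dimension $\leq 1$ on $Y$. The difference $\chi(Y,\xi \otimes L_0^{-1/N})-\chi(\nu_*\xi)$ vanishes on points, and depends only on the numerical class of the $1$-cycle of $\xi$. So it is the intersection number with a $\Q$-divisor $D$. We set $L:=L_0^{1/N}(D)$. Let $(f_1,f_2):C \to Y \times_X Y$ be a smooth projective curve, and $F$ a twisted line bundle on $C$. Then
\[
\chi(\nu_* f_{i*}F)=\deg(F \otimes f_i^*L^{-1})+\chi(\cO_C),\quad i=1,2.
\]
The left hand side does not depend on $i$. Hence $\partial L$ has degree $0$ on $C$.
\end{proof}

\section{Moduli of twisted sheaves}

\subsection{Stability and the main theorem}

We fix $h$, $G$ and a polynomial $P$ of degree $d$ with the leading coefficient $a_d>0$. For a twisted sheaf $F$ of dimension $\leq d$, we set
\[
\theta(F):=P_F-\frac{a_d(F)}{a_d}P.
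\]
This is additive in $F$ and has degree $<d$. We order polynomials by their values at $m \gg 0$.

\begin{defn}
A twisted sheaf $E$ with $P_E=P$ is \emph{semi-stable}, if $\theta(F) \leq 0$ for all subsheaves $F$. It is \emph{stable}, if $\theta(F)<0$ whenever $0 \ne F \ne E$.
\end{defn}

A non-zero sheaf of dimension $<d$ has $\theta>0$, so semi-stable sheaves are pure. By Proposition \ref{prop:hilb}, the arguments of \cite[sect. 1.3, 1.5]{HL} apply. They give Harder--Narasimhan and Jordan--H\"older filtrations, the notion of $S$-equivalence, and the invariance of the semi-stability under field extensions.

\begin{thm}\label{thm:main}
Let $X$ be a proper algebraic space over $\C$ with a numerical polarization $h$. Let $\alpha \in H^2(X,\Gm)$ be a class such that $\delta(\alpha)$ is torsion, and $G$ a numerical $\alpha$-twisted vector bundle.
\begin{enumerate}
\item
The semi-stable $\alpha$-twisted sheaves with the Hilbert polynomial $P$ form an algebraic stack $\cM$ of finite type.
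\item
$\cM$ has a good moduli space $\oM=\oM^G_h(P)$. It is a proper algebraic space, and its closed points are the $S$-equivalence classes.
\item
$\oM$ is numerically projective.
\item
Every normal algebraic space with rational singularities which is finite over $\oM$ is a projective scheme.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:surface}
Theorem \ref{thm:main} applies to every proper normal surface $X$ and every $\alpha \in H^2(X,\Gm)$.
\end{cor}

\begin{proof}
Let $\nu:Y \to X$ be a resolution with the exceptional curves $C_i$. Their intersection matrix is negative definite. The gerbe is trivialized on each fiber of $\nu$, and $\partial L$ is numerically trivial if and only if $L$ has degree $0$ on all $C_i$. So any $L_0^{1/N}$ on $Y$ becomes a numerical twisted line bundle after adding an exceptional $\Q$-divisor. For an ample divisor $\mathfrak{a}$, the corrected class is $h=\mathfrak{a}+\sum_i c_iC_i$ with $c_i \geq 0$. It is positive on all other curves, and $(h^2)=(h \cdot \mathfrak{a})>0$.
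\end{proof}

We shall use the following theorem over $\Fp$.

\begin{thm}[{\cite[Thm. 3.1, Rem. 3.1]{Y}, \cite{La}}]\label{thm:Y}
Let $Z$ be a projective scheme over an algebraically closed field, $H$ an ample line bundle and $\overline{G}$ a twisted vector bundle. The twisted sheaves which are semi-stable with respect to $\chi(\overline{G}^{\vee} \otimes E \otimes H^m)$, with this polynomial fixed, are bounded. Their $S$-equivalence classes have a projective coarse moduli scheme.
\end{thm}

This scheme is a GIT quotient for a Grassmannian embedding. Hence it has an ample $\Q$-line bundle whose pull-back to the base $S$ of any flat family $\cE$ is a fixed linear combination of the line bundles
\begin{equation}\label{eq:det}
\lambda_m:=\det \mathbf{R}p_{S*}(\overline{G}^{\vee} \otimes \cE \otimes H^m).
\end{equation}

\begin{rem}
If $h$ is an ample line bundle on $X$ and $G=V$, then $\oM$ is Yoshioka's moduli space. By Lemma \ref{lem:bundle}, the same holds if $h$ is ample on $X$ and $L$ comes from $X$. On a $\mu_N$-gerbe over a smooth projective variety, we may take $G=\cO^{1/N}$. Then $P_E$ is proportional to Lieblich's geometric Hilbert polynomial. Hence the moduli spaces for this polynomial are projective, as was asked in \cite[sect. 2.3.3]{Li}.
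\end{rem}

\subsection{Construction of the moduli space}

We work with the model over $A$, and write $k_0$ for the fraction field of $A$.

\subsubsection{Openness}

We first prove a version of Grothendieck's lemma which is uniform over $A$.

\begin{lem}\label{lem:quot}
Let $S$ be an integral noetherian $A$-scheme whose function field has characteristic $0$. Let $\cE$ be an $S$-flat twisted sheaf whose generic fiber is pure with the Hilbert polynomial $P$. After shrinking $S$, there are an $S$-scheme $S_1$ of finite type and a flat quotient of $\cE_{S_1}$ whose geometric fibers include all pure $d$-dimensional quotients $\cE_t \to Q$ with $\theta(Q) \leq 0$.
\end{lem}

\begin{proof}
We may assume that $d>0$, since otherwise $\cE$ has finite support over $S$. We make all constructions over the geometric generic point and then spread them out. This replaces $S$ by a dominant quasi-finite $S$-scheme, which is harmless. Below, $O(1)$ is bounded independently of $t$ and $Q$.

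Step 1 (A projective model of the support):
Let $E$ be the geometric generic fiber and $Z$ its schematic support. Let $\Lambda_i$ be the local rings of $Z$ at its generic points. We choose coefficient fields $k_i \subset \Lambda_i$ containing the ground field. Let $k_i'/k_i$ be a finite extension which splits $\alpha$ and over which the point lifts to $Y$. Let $T_i \to Y$ be a smooth projective model of $k_i'$. Let $T$ be a disjoint union of copies of the $T_i$ which has the same degree $n$ over all components of $Z$.

Let $Z' \subset Z \times T$ be the closure of the corresponding copies of $\Spec(\Lambda_i \otimes_{k_i} k_i')$. Then $Z'_{\mathrm{red}}=T$, and the projection $q:Z' \to T$ is a finite retraction. The projection $\pi:Z' \to Z$ is proper, and is finite \'etale of degree $n$ over a dense open subspace.

By (F1), $T$ has an $\alpha$-twisted line bundle. We write $q_*\cO_{Z'}=\cO_T \oplus \cN$ and take an effective ample divisor $D_0$ on $T$. Consider the coherent algebras
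\[
\cO_T+\sum_{i \geq 1}\cN^i(iaD_0),\quad a \geq 0.
\]
In their union, the quotients of the powers of the nilradical are direct images from the affine scheme $T \setminus D_0$, and so have no $H^2$. Hence the twisted line bundle extends to the spectrum of one of these algebras. We replace $Z'$ by this spectrum. It keeps the properties above and has a twisted line bundle $L'$.

Step 2 (Comparison of degrees):
We set $E':=\pi^*E \otimes L'^{-1}$. For a pure $d$-dimensional quotient $Q$ of $\cE_t$, let $Q'$ be the maximal pure $d$-dimensional quotient of $\pi^*Q \otimes L'^{-1}$. It is an untwisted quotient of $E'_t$. We recover $Q$ as the image of $\cE_t \to \pi_*(Q' \otimes L')$. We claim that
\begin{equation}\label{eq:compare}
n\,a_{d-1}(Q)=a_{d-1}(\mathbf{R}\pi_*(Q' \otimes L'))+O(1)
=\frac{(c_1(q_*Q') \cdot h^{d-1})}{(d-1)!}+O(1).
\end{equation}

We trivialize $\pi_*\cO_{Z'}$ generically. This identifies $E^{\oplus n}$ with $\pi_*\pi^*E$ generically. We take a sheaf $E''$ with generically bijective maps to both, compatible with this identification. The images of $E''_t$ in the pure sheaves $Q^{\oplus n}$ and $\pi_*(Q' \otimes L')$ are the same quotient of $E''_t$. Since $\pi$ is finite outside a subset of dimension $\leq d-2$, the multiplicities of the two cokernels in dimension $d-1$ are bounded by those of the cokernels of the two fixed maps. For the same reason, the higher direct images do not contribute to $a_{d-1}$. This gives the first equality.

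By d\'evissage, $[Q' \otimes L']$ is the push-forward of $[q_*Q' \otimes L'_{|T}]$ from $T \subset Z'$. So the second equality follows from \eqref{eq:hilb} and the Riemann--Roch theorem for $T \to Y$.

Step 3 (Passing to an ample class):
If $\theta(Q) \leq 0$, then \eqref{eq:compare} is bounded above. We write $h \equiv \mathfrak{a}+\mathfrak{e}$ on $T$, with $\mathfrak{a}$ ample and $\mathfrak{e}$ effective. We fix $a$ such that $q_*E'(aD_0)$ is globally generated. Then $q_*Q'(aD_0)$ is torsion free and globally generated. So $D:=c_1(q_*Q'(aD_0))$ is represented by a linear system without fixed components. Since $h$ is nef, for $0 \leq i \leq d-2$ we get
\[
(D \cdot h^{i+1} \cdot \mathfrak{a}^{d-2-i})-(D \cdot h^{i} \cdot \mathfrak{a}^{d-1-i})
=(D \cdot \mathfrak{e} \cdot h^i \cdot \mathfrak{a}^{d-2-i}) \geq 0.
\]
Hence $(D \cdot \mathfrak{a}^{d-1}) \leq (D \cdot h^{d-1})$. So the slope of $Q'$ with respect to the ample class $q^*\mathfrak{a}$ is bounded above. On a projective scheme over a noetherian base, such pure quotients of a fixed $d$-dimensional sheaf are bounded \cite[Lem. 2.5]{Gr1}. Therefore the quotients $Q$ are bounded, and a flattening stratification gives $S_1$.
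\end{proof}

\begin{cor}\label{cor:open}
In Lemma \ref{lem:quot}, if the generic fiber is semi-stable, then so are the fibers over a dense open subset of $S$. The semi-stable sheaves form an open substack $\cM_{k_0}$ of $\Coh_{k_0}$.
\end{cor}

\begin{proof}
The fibers over a dense open subset are pure. The components of $S_1$ on which $\theta<0$ do not dominate $S$. This proves the first claim. Over a discrete valuation ring, a destabilizing quotient of the generic fiber extends to a flat quotient. So the semi-stability is preserved by generization, and the second claim follows.
\end{proof}

\subsubsection{A valuative criterion}

The following is Langton's argument \cite{Lt}, in the form of \cite[Thm. 2.B.1]{HL}. We include it, because we need it in mixed characteristic and without projectivity.

\begin{lem}\label{lem:langton}
Let $R$ be a discrete valuation ring over $A$, with the fraction field $k$ and the residue field $\kappa$. Every semi-stable sheaf on $X_k$ extends to an $R$-flat sheaf whose closed fiber is semi-stable.
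\end{lem}

\begin{proof}
Let $F$ be any flat extension. Let $\theta_j$ be $\theta$ with the terms of degree $<j$ removed. Then $\theta_d=0$. Assume that $\theta_{j+1} \leq 0$ on all subsheaves of $F_\kappa$, where $0 \leq j<d$. It is sufficient to modify $F$ so that the same holds for $\theta_j$.

By the Harder--Narasimhan filtration, $\theta_j$ attains a maximum $cm^j$ on the subsheaves of $F_\kappa$. Assume that $c>0$. Let $B$ be a maximal subsheaf with this value and $Q:=F_\kappa/B$. Every non-zero subsheaf of $Q$ has $\theta_j<0$, so $Q$ is pure of dimension $d$. For $F^1:=\ker(F \to Q)$, we have an exact sequence
\[
0 \to Q \to F^1_\kappa \to B \to 0.
\]
Hence the maximum for $F^1_\kappa$ is at most $cm^j$. If it is equal to $cm^j$, then a subsheaf attaining it meets $Q$ in $0$.

We repeat this and get $F^n,B^n,Q^n$. Assume that the process does not stop. The numbers $c$ have bounded denominators, so we may assume that they are constant. Then we have injections $B^{n+1} \to B^n$ and $Q^n \to Q^{n+1}$. We may also assume that $a_d(Q^n)$ is constant. Then $\theta_j(Q^{n+1}/Q^n)=0$ implies that $\dim Q^{n+1}/Q^n<j \leq d-1$. Thus all $Q^n$ lie in the $S_2$-hull of $Q$, which is coherent. So we may assume that all these injections are isomorphisms.

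Let $t$ be a uniformizer. Then $F/F^n$ is killed by $t^n$ and is filtered by $n$ copies of $Q$, and its reduction modulo $t$ is $Q$. Hence it is flat over $R/t^n$. By the existence theorem (F3), these quotients come from a flat quotient over the completion of $R$. Its generic fiber has $\theta=\theta(Q)<0$. This contradicts the semi-stability of $F_k$.
\end{proof}

\subsubsection{Boundedness}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We fix a closed point $s \in \Spec A$. By \eqref{eq:modp} and Theorem \ref{thm:Y}, there is a quasi-compact open substack $\mathcal{U} \subset \Coh_A$ which contains all semi-stable sheaves over $s$ with the Hilbert polynomial $P$.

A point of $\cM_{k_0}$ is defined over a finitely generated extension $k$ of $k_0$. There is a discrete valuation ring with the fraction field $k$ which dominates the local ring of $A$ at $s$. By Lemma \ref{lem:langton}, our point specializes to a point of $\mathcal{U}$. Hence it belongs to $\mathcal{U}$. Thus $\cM_{k_0}$ is an open substack of the noetherian stack $\mathcal{U}_{k_0}$, and is of finite type.
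\end{proof}

\subsubsection{The quotient}

By \cite[Thm. A, Thm. 5.4]{AHH}, a stack of finite type over $\C$ with affine diagonal has a separated good moduli space, if it is $\Theta$-reductive and $\mathsf{S}$-complete. It is enough to test this on discrete valuation rings which are essentially of finite type. The moduli space is proper, if the stack satisfies the existence part of the valuative criterion.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
$\Coh_{\C}$ is the stack of objects of the locally noetherian category of quasi-coherent twisted sheaves. By \cite[sect. 7]{AHH}, it is $\Theta$-reductive and $\mathsf{S}$-complete. So we only need to see that the sheaf $\bigoplus_i Q_i$ which appears at the added closed point is semi-stable. We note that the graded sheaf of a filtration of a semi-stable sheaf is semi-stable, if all factors have $\theta=0$.

For the $\Theta$-reductivity, the $Q_i$ are the factors of a filtration of a semi-stable sheaf. They are flat limits of direct summands of a semi-stable sheaf. Hence $\theta(Q_i)=0$. For the $\mathsf{S}$-completeness, the $Q_i$ are the factors of filtrations of two semi-stable sheaves, in opposite orders. Hence $\sum_{i \leq n}\theta(Q_i) \leq 0$ and $\sum_{i>n}\theta(Q_i) \leq 0$ for all $n$. Since the total sum is $0$, we again get $\theta(Q_i)=0$.

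Thus $\oM$ exists, and it is proper by Lemma \ref{lem:langton}. A semi-stable sheaf specializes to its Jordan--H\"older graded sheaf. Conversely, by the Hilbert--Mumford criterion for stacks \cite[sect. 3]{AHH}, every specialization of a $\C$-point to a closed point comes from a filtration whose factors have $\theta=0$. Such a filtration of a direct sum of stable sheaves splits. Hence the closed points of $\oM$ are the $S$-equivalence classes.
\end{proof}

\subsection{A numerical polarization of $\oM$}

We prove Theorem \ref{thm:main} (3) and (4) in several steps.

Step 1 (Models over $A$):
Let $\cM_A \subset \Coh_A$ be a quasi-compact open substack with the generic fiber $\cM_{k_0}$. We apply Lemma \ref{lem:quot} and Corollary \ref{cor:open} to the strata of an atlas of $\cM_A$. After localizing $A$, all sheaves $E$ in $\cM_A$ are semi-stable. Moreover the pairs $F \subset E$ with $\theta(F)=0$ are parametrized by a scheme $S_1$ of finite type over $A$. The sheaves $F \oplus E/F$ define a morphism $S_1 \to \Coh_A$, which sends the generic fiber to $\cM_{k_0}$. After localizing again, it factors through $\cM_A$. By iteration, $\cM_A$ contains the Jordan--H\"older graded sheaf of each of its geometric points.

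\'Etale locally on $\oM$, the map $\cM \to \oM$ has the form $[\Spec B/GL_n] \to \Spec B^{GL_n}$ \cite[Thm. 4.12]{AHR}. Rings of invariants are also finitely generated over $A$. So after enlarging $A$, we get a map $\cM_A \to \oM_A$ of the same local form, where $\oM_A$ is proper over $A$. It is an adequate moduli space in the sense of \cite{Al}.

Step 2 (The reduction of $\oM$ is projective):
Let $s$ be an $\Fp$-point of $\Spec A$. By \cite[Prop. 5.2.9, Thm. 6.3.3]{Al}, $\cM_s$ has an adequate moduli space $M'$ with a finite universal homeomorphism $M' \to \oM_s$. Let $M''$ be the projective scheme of Theorem \ref{thm:Y} for $(X_s,H,\overline{G})$. The classifying map $\cM_s \to M''$ factors through $M'$ \cite[Thm. 7.2.1]{Al}. By Step 1, $S$-equivalent points of $\cM_s$ have the same image in $M'$. Hence $M' \to M''$ is injective. Since it is proper, it is finite.

A finite universal homeomorphism in characteristic $p$ induces a bijection on $\Pic_{\Q}$ \cite[Lem. 1.4]{Ke}. Therefore $\oM_s$ has an ample $\Q$-line bundle $\lambda$ whose pull-back to $\cM_s$ is a linear combination of the $\lambda_m$ in \eqref{eq:det}.

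Step 3 (Lifting $\lambda$ to a cover):
Let $\tau:T \to \oM$ be a morphism from a smooth projective scheme, such that a dense open subset $T^0$ lifts to $\cM$. There is a surjective $\tau$ of this kind, since every point of $\oM$ lifts after a finite field extension. We extend the family on $X \times T^0$ to a twisted sheaf $\cE$ on $X \times T$, and write $[\cE]=(\nu \times 1)_*\xi$. We enlarge $A$ so that these data are defined over $A$ and $T_A$ is smooth. We also assume that the divisorial components of $T \setminus T^0$ have geometrically integral fibers. Then we choose $s$.

By Proposition \ref{prop:modp} and the projection formula, $\lambda_m \in \Pic(T^0_s)_{\Q}$ is the restriction of
\[
e'\,c_1\bigl(\mathbf{R}p_{T*}(\xi \otimes G^{\vee} \otimes h^{\otimes em})\bigr) \in \Pic(T_A)_{\Q}.
\]
So $\tau^*\lambda$ agrees on $T_s^0$ with the restriction of a class on $T_A$. The difference is a combination of boundary divisors, and these lift too. Hence there is a $D \in \Pic(T_A)_{\Q}$ with
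\begin{equation}\label{eq:lift}
D_{|T_s}=\tau^*\lambda.
\end{equation}

Step 4 (Proof of (3)):
Let $\tau$ be surjective. A subvariety over $\C$ is defined over a finitely generated field. We can specialize it along a discrete valuation ring centered at the image of $s$, and this preserves intersection numbers. By \eqref{eq:lift}, $\partial D$ has degree $0$ on the specialization of every curve in $T \times_{\oM} T$. So $\partial D$ is numerically trivial.

Let $Z \subset T$ be an $r$-dimensional subvariety on which $\tau$ is generically finite. Its specialization maps onto the specialization of $\tau(Z)$, which has dimension $r$. Since $\lambda$ is ample, $(D^r \cdot Z)>0$. Thus $D$ is a numerical polarization of $\oM$.

Step 5 (Proof of (4)):
Let $N \to \oM$ be finite, where $N$ is normal and connected with rational singularities. Let $\widetilde{N} \to N$ be a projective resolution. In Step 3, we take $T$ with a generically finite surjection $f:T \to \widetilde{N}$, and we include $f$ and $\widetilde{N} \to \oM$ in the data over $A$. We set $\widetilde{D}:=f_*D/\deg f$. By \eqref{eq:lift}, $D-f^*\widetilde{D}$ specializes to $0$, so it is numerically trivial. In particular $\widetilde{D}$ has degree $0$ on the curves contracted by $\widetilde{N} \to N$. Since $N$ has rational singularities, a multiple of such a divisor descends to $N$ \cite[Prop. 12.1.4]{KM}. By the computation in Step 4 and the Nakai--Moishezon criterion, it is ample on $N$. This completes the proof of Theorem \ref{thm:main}.
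\qed

\section{Projectivity of the moduli spaces}\label{sect:proj}

\subsection{An example}

The following example is modeled on Raynaud's non-projective torsors \cite{Ra}. Let $C$ be an elliptic curve, $N$ a line bundle on $C$, and $B$ the nodal curve obtained from $\PP^1$ by identifying $0$ and $\infty$. On $X=C \times B$, let $\alpha$ be the cup product of $[N] \in H^1(C,\Gm)$ with a generator of $H^1(B,\Z)$. Then $\delta(\alpha)$ is $\deg N$ times a generator of $H^3(X,\Z) \cong \Z$. The twisted line bundles on the fibers of $X \to B$ are parametrized by
\[
(\Pic(C) \times \PP^1)/\bigl((F,0) \sim (F \otimes N,\infty)\bigr).
\]
\begin{enumerate}
\item
If $N$ is torsion, then $\alpha \in \Br(X)$, and the connected components are projective.
\item
If $N$ has degree $0$ and infinite order, then the components are proper but not projective. Indeed, an ample line bundle would give an ample line bundle on $\Pic^0(C)$ which is invariant under the translation by $N$. So the moduli spaces $\oM$ which contain these components are not projective.
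\item
If $\deg N \ne 0$, then each component is an infinite chain of surfaces. The sheaves $F$ and $F \otimes N$ on a fiber lie in the same component. So every additive function $K(X,\alpha) \to \Q$ which is locally constant in flat families vanishes on points.
\end{enumerate}

\subsection{Normal varieties}

\begin{thm}\label{thm:converse}
In Theorem \ref{thm:main}, assume that $X$ is normal and connected. If $\oM^G_h(P)$ is projective for all $P$, then $X$ is projective and $\alpha \in \Br(X)$.
\end{thm}

The sheaves $\C_x$ give an injective morphism $X \to \oM^G_h(1)$. It is finite, so $X$ is projective. By (F1), we may assume that $\dim X \geq 2$, and it is enough to show that $\alpha$ is torsion. We keep the assumptions of the theorem in the next lemma.

\begin{lem}\label{lem:PE}
Let $F$ be a twisted sheaf whose support has codimension $\geq 2$. There are a torsion free twisted sheaf $F_1 \ne 0$ with a surjection $F_1 \to F$, and a subsheaf $E \subset F_1 \oplus F_1$, such that
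\begin{enumerate}
\item
$E=F_1 \oplus F_1$ outside a finite set which is disjoint from $\Supp F$, and
\item
for some $c>0$, there is an $\alpha^c$-twisted line bundle $\cN$ on $\PP(E)$ which is trivial on the fibers of $\PP(E) \to X$.
\end{enumerate}
\end{lem}

\begin{proof}
Step 1 (The sheaf $F_1$):
Let $j:U \to X$ be an affine \'etale cover on which $\alpha$ is trivial, and $\cO_U^{\oplus a} \to j^*F$ a surjection. The inverse image of $F \subset j_*j^*F$ in $j_*\cO_U^{\oplus a}$ is quasi-coherent and torsion free, and maps onto $F$. So $F$ is a quotient of a coherent torsion free sheaf $F' \ne 0$.

Let $\rho$ be the minimal positive rank of a twisted sheaf. There is a reflexive twisted sheaf $E_0$ of rank $\rho$ with a generically bijective embedding $F' \subset E_0^{\oplus(n+1)}$. Let $u,v$ be sections of an ample line bundle which vanish on $\Supp F$ and have no common divisor. Let $I$ be their ideal. We consider the map
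\[
\phi:=(u^{ln},u^{l(n-1)}v^l,\dots,v^{ln})
\]
from $E_0^{\oplus(n+1)}$ to a twist of $E_0$. Along the zero set of $I$, the sequence $u^l,v^l$ is $E_0$-regular. Hence $\ker \phi \subset I^lE_0^{\oplus(n+1)}$. By the Artin--Rees lemma, $F' \cap \ker \phi$ maps to $0$ in $F$ for $l \gg 0$. So $F_1:=\phi(F')$ is torsion free of rank $\rho$ and maps onto $F$. By the minimality of $\rho$, the finite dimensional algebra $\End(F_1^{\vee\vee})$ has no zero divisors, so it is $\C$.

Step 2 (The sheaf $E$):
We take distinct points $x_1,\dots,x_5 \notin \Supp F$, surjections $q_i:F_1 \to \C_{x_i}$, and pairwise independent linear forms $\ell_i$ on $\C^2$. We set
\[
E:=\ker\Bigl((q_i \otimes \ell_i)_i:F_1 \otimes \C^2 \to \bigoplus_i \C_{x_i}\Bigr).
\]
A point $q \in \PP(E)$ defines a subsheaf $E_q \subset E$ of colength $1$. It has colength $6$ in $F_1 \otimes \C^2$.

We claim that $E_q$ is stable. A proper non-zero saturated subsheaf of $E_q$ is $E_q \cap B$, where $B \subset F_1 \otimes \C^2$ is saturated of rank $\rho$. One of the projections $B \to F_1$ is injective. If it is not bijective in codimension $1$, then $B$ has a smaller slope than $E_q$. Otherwise the other projection differs from it by an endomorphism of $F_1^{\vee\vee}$, so $B=F_1 \otimes w$ for a vector $w$. Then $E_q \cap B$ has colength at least $4>6/2$ in $B$. This proves the claim.

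An isomorphism $E_q \cong E_{q'}$ extends to the double duals, so it is given by an element of $GL_2(\C)$. This element preserves at least three of the lines $\ker \ell_i$, and hence is a scalar. Thus $q=q'$. So the classifying morphism from $\PP(E)$ to the moduli space is injective, and $\PP(E)$ is projective.

Step 3 (The line bundle $\cN$):
Let $\mathcal{L}$ be ample on $\PP(E)$. Its degree $c$ on the fibers is constant. Indeed, any two points of $X$ lie on an irreducible curve, and on its normalization $E$ has a vector bundle quotient of rank $\geq 2$. We set $\cN:=\cO_{\PP(E)}(c) \otimes \mathcal{L}^{-1}$.
\end{proof}

Let $S \to X$ be a morphism and $E_S \to W$ a vector bundle quotient. The pull-back of $\cN$ to $\PP(W)$ descends to an $\alpha^c$-twisted line bundle $\cN(W)$ on $S$. If $W_1 \oplus W_2$ is a quotient of $E_S$, then
\begin{equation}\label{eq:sum}
\cN(W_1) \cong \cN(W_1 \oplus W_2) \cong \cN(W_2).
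\end{equation}

\begin{lem}\label{lem:patch}
Let $Z$ be a projective scheme and $\pi:Z' \to Z$ the blow-up of an ideal $I$. Let $Z_k \subset Z$ and $Z_k' \subset Z'$ be the subschemes defined by $I^k$. There is a $k$ with the following property. For any class $\gamma$ on $Z$, if $\gamma$-twisted line bundles $N'$ on $Z'$ and $N_k$ on $Z_k$ become isomorphic on $Z'_k$, then there is a $\gamma$-twisted line bundle on $Z$.
\end{lem}

\begin{proof}
We write $\cO_{Z'}(j)=I^j\cO_{Z'}$. We take $k$ such that $\pi_*\cO_{Z'}(k)=I^k$ and $R^1\pi_*\cO_{Z_1'}(j)=0$ for $j \geq k$. The first condition implies that
\[
\cO_Z=\pi_*\cO_{Z'} \times_{\pi_*\cO_{Z'_k}} \cO_{Z_k}.
\]
We form the same fiber product with $N'$ and $N_k$, and claim that it is invertible. This is \'etale local, so we may assume that $\gamma$ and $N_k$ are trivial. Then $N'$ is trivial on $Z_1'$. By the theorem on formal functions, $R^1\pi_*N'(k)=0$. Hence the generator of $N'_{|Z'_k}$ which comes from $N_k$ lifts to $N'$, locally on $Z$. The lift generates $N'$ over a neighborhood of $Z_k$. So the fiber product is free of rank $1$ there. Outside $Z_k$, it is $N'$.
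\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We first show that $\alpha$ is torsion on every closed subscheme $Z$ of codimension $\geq 2$, by induction on $\dim Z$. We take $F_0$ and a blow-up $Z' \to Z$ as in (F2), with the vector bundle quotient $W'$ on $Z'$. We take $k$ as in Lemma \ref{lem:patch}. By induction and (F1), there is a twisted vector bundle $W_k$ on $Z_k$. We apply Lemma \ref{lem:PE} to $F=F_0 \oplus W_k$. Then $F$ is a quotient of $E$. By \eqref{eq:sum}, $\cN(W')$ and $\cN(W_k)$ become isomorphic on $Z'_k$. By Lemma \ref{lem:patch}, $\alpha^c$ is trivial on $Z$.

Now let $Z=X$. Let $Z' \to X$ be a resolution which is the blow-up of an ideal cosupported on the singular locus. We take $k$ as in Lemma \ref{lem:patch}. Since $Z_k$ has codimension $\geq 2$, it has a twisted vector bundle $W_k$. We apply Lemma \ref{lem:PE} to $F=W_k$. Let $E_2$ be the image of $E$ in the second factor $F_1$. We take a birational morphism $g:Z'' \to Z'$ from a smooth projective variety on which the pull-back of $E_2$ has a vector bundle quotient $W''$.

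The line bundle $\cN(W'')$ is trivial on the fibers of $Z'' \to X$. Since $Z'$ is smooth, the negativity lemma shows that $\cN(W'')=g^*N'$ for an $\alpha^c$-twisted line bundle $N'$. On $Z''_k:=g^{-1}(Z'_k)$, the sum $W_k \oplus W''$ is a quotient of $E$, because $E=F_1 \oplus F_1$ near $Z_k$. By \eqref{eq:sum}, $N'$ and $\cN(W_k)$ become isomorphic on $Z''_k$. Since $Z'_k$ is a Cartier divisor and $\mathbf{R}g_*\cO_{Z''}=\cO_{Z'}$, we have $g_*\cO_{Z''_k}=\cO_{Z'_k}$. So they are already isomorphic on $Z_k'$. By Lemma \ref{lem:patch}, $\alpha^c$ is trivial on $X$.
\end{proof}

Together with Corollary \ref{cor:surface} and Theorem \ref{thm:Y}, this gives the following.

\begin{cor}
Let $X$ be a connected proper normal surface and $\alpha \in H^2(X,\Gm)$. Pairs $(h,G)$ exist, and all the moduli spaces $\oM^G_h(P)$ are proper and numerically projective. One can choose $(h,G)$ so that all of them are projective if and only if $X$ is projective and $\alpha$ is torsion.
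\end{cor}

\end{document}
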